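\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[The Hodge Index Theorem and Stability of Line Bundles]{The Hodge Index Theorem and Bridgeland Stability of Line Bundles on Surfaces}
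\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a line bundle on a smooth complex projective surface. M\"akel\"a
showed that effective divisors of negative self-intersection decide whether
$L$ is stable, or semistable, for a divisorial Bridgeland stability
condition. This is the effective-divisor form of the Arcara--Miles
conjecture. We give a short proof, which treats $L$ and $L[1]$ together.

The main step is to apply the Hodge index theorem to slope
Harder--Narasimhan factors, weighted by their degrees instead of their ranks.
The same argument shows that every non-zero proper step of the Bridgeland
Harder--Narasimhan filtration of $L$ or $L[1]$ comes from a negative effective
divisor. This answers a question of Mizuno and Yoshida.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix a connected smooth complex projective surface $X$ and classes
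$B,\omega\in\NS(X)_\R$, with $\omega$ ample. They determine a divisorial
stability condition
\[
  \sigma_{B,\omega}=(Z,\cA),
  \qquad
  Z(G):=-\int_X e^{-(B+i\omega)}\ch(G),
\]
constructed in \cite{BriK3,AB}; see also \cite[Section~6]{MacriSchmidt}. The
heart $\cA$ is described in Section~\ref{sec:preliminaries}. The \emph{phase}
of a non-zero object $G\in\cA$ is $\arg Z(G)\in(0,\pi]$. The object is
semistable if no non-zero subobject has larger phase, and stable if all
non-zero proper subobjects have smaller phase.

Let $L$ be a line bundle and put $s:=\omega\cdot(c_1(L)-B)$. For an effective
divisor $C$, which may be zero, reducible or non-reduced, set
\[
  \begin{aligned}
    T&:=L,    &\qquad D_C&:=L(-C)   &\qquad&\text{if }s>0,\\
    T&:=L[1], &       D_C&:=L(C)|_C &      &\text{if }s\leq0.
  \end{aligned}
\]
We call these two cases the unshifted and the shifted chamber. We say that $C$
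is \emph{admissible} if $s-\omega\cdot C>0$ in the first case, and if
$s+\omega\cdot C\leq0$ in the second. The object $T$ lies in $\cA$, and $D_C$
is a subobject of $T$ when $C$ is admissible.

Arcara and Miles predicted that the subobjects $D_C$ with $C^2<0$ govern the
stability of $T$ \cite[Conjecture~1]{AM}. They verified this on surfaces
without negative curves, and on surfaces of Picard rank two with a single
irreducible negative curve \cite[Theorem~1.1]{AM}. Mizuno and Yoshida treated
the del Pezzo surface of Picard rank three, and showed that in general one
cannot restrict to integral curves $C$ \cite{MY}. Stoppa \cite{Stoppa} and Fan
\cite{Fan} used the conjecture to compare Bridgeland stability with the
deformed Hermitian--Yang--Mills equation. For arbitrary surfaces and effective
divisors, it was proved by M\"akel\"a.

\begin{theorem}[{M\"akel\"a \cite[Theorem~1.1]{Makela}}]
\label{thm:main}
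For all $X$, $B$, $\omega$ and $L$ as above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $T$ fails to be $\sigma_{B,\omega}$-stable exactly when some non-zero
  admissible divisor $C$ satisfies
  \[
    C^2<0
    \qquad\text{and}\qquad
    \arg Z(D_C)\geq\arg Z(T).
  \]
  \item $T$ fails to be $\sigma_{B,\omega}$-semistable exactly when some
  non-zero admissible divisor $C$ satisfies
  \[
    C^2<0
    \qquad\text{and}\qquad
    \arg Z(D_C)>\arg Z(T).
  \]
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. A destabilizing subobject of $T$ need not be of the
form $D_C$ \cite[Example~3.2]{Makela}. Our proof shows, however, that the
extremal ones are.

\begin{corollary}
\label{cor:hn}
Let $A$ be a non-zero proper subobject of $T$. Assume either that $A$ is a
step of the Harder--Narasimhan filtration of $T$ in $\cA$, or that $T$ is
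semistable and $A$ has the same phase as $T$. Then $A=D_C$ for a non-zero
admissible divisor $C$ with $C^2<0$.

In particular, if $T$ is not stable, then some such $D_C$ has maximal phase
among all non-zero subobjects of $T$.
\end{corollary}

The last assertion answers the maximality question raised in the introduction
of \cite{MY}.

We outline the proof and its relation to earlier work. A subobject
$A\subset T$ gives two torsion-free sheaves, $E=A/A_{\mathrm{tors}}$ and
$F=H^{-1}(T/A)$, which differ by a sheaf of rank one. If $A$ is a destabilizer
of least rank, then a linear phase functional is non-negative on the quotients
in the slope Harder--Narasimhan filtration of $E$ and on the steps in that of
$F$. This framework is taken from \cite[Sections~3 and~5]{Makela}, as is the
idea of combining these signs with the Bogomolov--Gieseker inequality through
summation by parts. Lowering the rank by removing Harder--Narasimhan factors
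goes back to Bertram's lemma; see \cite[Lemma~6.3]{ABCH} and
\cite[Lemma~4.7]{AM}.

The difference lies in the estimate. In \cite{Makela}, the factors are lifted
to an enlarged Lorentzian space. A partial-sum theorem is proved there by a
convexity argument for null coordinates, and is combined with the reverse
triangle inequality. We replace these steps by the inequality
\[
  \frac{\bigl(\sum_k x_k\bigr)^2}{\omega\cdot\sum_k x_k}
  \geq\sum_k\frac{x_k^2}{\omega\cdot x_k}
  \qquad(x_k\in\NS(X)_\R,\ \omega\cdot x_k>0),
\]
which follows in one line from the Hodge index theorem. It handles all ranks
at once, and its two-term case gives $C^2<0$. The resulting estimate does not
depend on which of $E$ and $F$ has the larger rank, so it covers both
chambers. Thus we also avoid derived duality and the duality result
\cite[Lemma~6.2]{AM}, on which \cite[Section~6]{Makela} relies. No result of
\cite{Makela}, \cite{AM} or \cite{MY} is assumed.

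Section~\ref{sec:preliminaries} lists the standard facts that we use and
describes the subobjects of $T$. Section~\ref{sec:estimate} contains the
estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:chambers}, and
Corollary~\ref{cor:hn} in Section~\ref{sec:consequences}.

\section{Divisorial subobjects and arbitrary subobjects}
\label{sec:preliminaries}

\subsection{Slope stability and the tilted heart}

The slope of a non-zero torsion-free sheaf $G$ is
$\mu(G):=\omega\cdot c_1(G)/\rk(G)$. We use three standard results, all valid
for a real ample class $\omega$.
\begin{itemize}
  \item Every torsion-free sheaf has a \emph{slope filtration}, that is, a
  finite filtration whose factors are torsion-free and $\mu$-semistable of
  strictly decreasing slopes \cite[Corollary~2.27]{GKP}. The zero sheaf has no
  factors.
  \item \emph{The Bogomolov--Gieseker inequality.} A torsion-free
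  $\mu$-semistable sheaf $G$ satisfies $c_1(G)^2\geq2\rk(G)\ch_2(G)$
  \cite[Theorem~5.1]{GKP}.
  \item \emph{The Hodge index theorem.} The intersection form is negative
  definite on $\omega^\perp\subset\NS(X)_\R$. In particular,
  $(\omega\cdot x)^2\geq\omega^2x^2$ for every $x\in\NS(X)_\R$
  \cite[Theorem~V.1.9]{Hartshorne}.
\end{itemize}

Let $\cT$ be the category of coherent sheaves $G$ such that all slope factors
of $G/G_{\mathrm{tors}}$ have slope greater than $B\cdot\omega$. Let $\cF$ be
the category of torsion-free sheaves whose slope factors all have slope at
most $B\cdot\omega$. They form a torsion pair, so both are closed under
extensions, $\cT$ is closed under quotients, and $\cF$ under subsheaves. The
heart $\cA$ consists of the complexes $G\in\Db(X)$ with $H^{-1}(G)\in\cF$,
$H^0(G)\in\cT$, and no other cohomology. Its short exact sequences are the
exact triangles with all three terms in $\cA$. For example, $H^{-1}(G)[1]$ is
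a subobject of $G$ for every $G\in\cA$.

The pair $(Z,\cA)$ is a stability condition
\cite[Theorem~6.10]{MacriSchmidt}. Thus $Z$ sends non-zero objects of $\cA$ to
non-zero complex numbers with argument in $(0,\pi]$, and objects of $\cA$ have
Harder--Narasimhan filtrations. We need the second property only for
Corollary~\ref{cor:hn}. Note that
\[
  \im Z(G)=\omega\cdot c_1(G)-\rk(G)\,B\cdot\omega,
  \qquad
  \im Z(T)=\abs{s}.
\]

\subsection{Structure of subobjects}

By definition, $C$ is admissible when $L(-C)\in\cT$ in the unshifted chamber,
and when $L(C)\in\cF$ in the shifted chamber. The standard triangle
\[
  L(-C)\longrightarrow L\longrightarrow L|_C,
  \qquad\text{respectively}\qquad
  L(C)|_C\longrightarrow L[1]\longrightarrow L(C)[1],
\]
then has all its terms in $\cA$, and makes $D_C$ a subobject of $T$. This
subobject is non-zero and proper if $C\neq0$, while $D_0\in\{0,T\}$.

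The next two lemmas are standard; compare \cite[Lemmas~4.1 and~6.1]{AM}.

\begin{lemma}
\label{lem:structure}
Every non-zero proper subobject $A\subset T$ is a sheaf in $\cT$. Put
\[
  E:=A/A_{\mathrm{tors}}\in\cT,
  \qquad
  F:=H^{-1}(T/A)\in\cF.
\]
There are a torsion-free sheaf $I$ of rank one, an admissible divisor $C$, and
an exact sequence of sheaves as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $s>0$, then $A=E$ and
  \[
    0\to F\to E\to I\to0,
    \qquad I\subset I^{\vee\vee}=L(-C)\subset L.
  \]
  \item If $s\leq0$, then $A=F/L$ and
  \[
    0\to I\to F\to E\to0,
    \qquad L\subset I\subset I^{\vee\vee}=L(C).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that if $I$ is torsion-free of rank one on a smooth surface, then
$I^{\vee\vee}$ is a line bundle and $I^{\vee\vee}/I$ has finite length.

(a) The cohomology sequence of $A\to L\to T/A$ shows that $H^{-1}(A)=0$ and
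that $F$ is the kernel of the non-zero map of sheaves $A\to L$. Let $I$ be its
image. Then $I^{\vee\vee}=L(-C)$ with $C$ effective, and $A$ is torsion-free
because $F$ and $I$ are. As a quotient of $A\in\cT$, the sheaf $I$ has slope
greater than $B\cdot\omega$. Hence $C$ is admissible.

(b) Now the cohomology sequence gives $T/A=F[1]$ and an exact sequence
\[
  0\longrightarrow H^{-1}(A)\longrightarrow L\longrightarrow F
  \longrightarrow H^0(A)\longrightarrow0.
\]
The map $L\to F$ is non-zero because $A\neq T$, and is therefore injective
because $F$ is torsion-free. So $A=F/L$. The kernel $I$ of $F\to E$ is
torsion-free of rank one and contains $L$. Thus $I^{\vee\vee}=L(C)$ with $C$
effective. As a subsheaf of $F\in\cF$, the sheaf $I$ has slope at most
$B\cdot\omega$. Hence $C$ is admissible.
\end{proof}

\begin{lemma}
\label{lem:boundary}
If $T$ has a non-zero proper subobject, then $\arg Z(T)<\pi$.
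\end{lemma}

\begin{proof}
Otherwise $s=0$. Apply Lemma~\ref{lem:structure}(b) to the subobject $A$.
Since $\im Z$ is additive and non-negative on $\cA$ and vanishes on $T$, it
vanishes on the subquotient $E$. It is positive on non-zero torsion-free
sheaves in $\cT$, so $E=0$ and $F=I$. Admissibility forces $C=0$, so $I=L$.
This gives $A=0$, a contradiction.
\end{proof}

\section{The phase functional and a Hodge index estimate}
\label{sec:estimate}

\subsection{Phase comparison and twisted Chern characters}

Fix $\theta\in(0,\pi)$, put $q:=\cot\theta$, and define the additive function
\[
  \Lambda(G):=q\im Z(G)-\re Z(G).
\]
If $0\neq G\in\cA$ has phase $\phi$, then
$\Lambda(G)=\abs{Z(G)}\sin(\phi-\theta)/\sin\theta$. Hence
\begin{equation}\label{eq:sign}
  \operatorname{sgn}\Lambda(G)=\operatorname{sgn}\bigl(\arg Z(G)-\theta\bigr).
\end{equation}
Define $c(G)\in\NS(X)_\R$ and $d(G)\in\R$ by
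\[
  e^{q\omega-B}\ch(G)=\bigl(\rk(G),c(G),d(G)\bigr).
\]
Then $Z=-d+(q+i)\,\omega\cdot c-\tfrac12(q+i)^2\omega^2\rk$, which gives
\begin{equation}\label{eq:Lambda}
  \Lambda(G)=d(G)-\kappa\rk(G),
  \qquad
  \kappa:=\tfrac12(1+q^2)\,\omega^2>0.
\end{equation}
Twisting does not change $c_1^2-2\rk\ch_2$. For a torsion-free
$\mu$-semistable sheaf $G$, the Bogomolov--Gieseker inequality therefore reads
\begin{equation}\label{eq:bogomolov}
  c(G)^2\geq2\rk(G)\,d(G).
\end{equation}
Equality holds if $G$ is a line bundle.

\subsection{The estimate}

The following lemma is the usual Hodge index computation for the discriminant
of a filtered sheaf (compare \cite[Section~7.3]{HL}), with degrees in place of
ranks as the weights. A similar completion of the square appears in the
rank-one analysis of \cite{MY}.

\begin{lemma}
\label{lem:hodge}
Let $x=x_1+\dots+x_N$ in $\NS(X)_\R$, where $N\geq1$ and $\omega\cdot x_k>0$
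for every $k$. Then
\[
  \frac{x^2}{\omega\cdot x}\geq\sum_k\frac{x_k^2}{\omega\cdot x_k}.
\]
\end{lemma}

\begin{proof}
The classes $y_k:=x_k-\frac{\omega\cdot x_k}{\omega\cdot x}\,x$ lie in
$\omega^\perp$, so
\[
  0\geq\sum_k\frac{y_k^2}{\omega\cdot x_k}
  =\sum_k\frac{x_k^2}{\omega\cdot x_k}-\frac{x^2}{\omega\cdot x}.
  \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:estimate}
Let $E\in\cT$ and $F\in\cF$ be torsion-free sheaves, not both zero, with slope
filtrations $0=E_0\subset\dots\subset E_m=E$ and
$0=F_0\subset\dots\subset F_n=F$. Assume that
\begin{equation}\label{eq:partial-sums}
  \Lambda(E/E_i)\geq0\quad(0\leq i<m),
  \qquad
  \Lambda(F_j)\geq0\quad(0<j\leq n).
\end{equation}
Then $d(E),d(F)\geq0$, and the class $W:=c(E)-c(F)$ satisfies
\[
  \omega\cdot W>0,
  \qquad
  \tfrac12W^2\geq d(E)+d(F)>0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Lambda}, the function $d$ is positive on all the sheaves in
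\eqref{eq:partial-sums}. In particular, $d(E),d(F)\geq0$ and $d(E)+d(F)>0$.

For a factor $G$ of either filtration, put
\[
  u(G):=\frac{\omega\cdot c(G)}{\rk(G)}=\mu(G)-B\cdot\omega+q\,\omega^2.
\]
If $\Lambda(G)\geq0$, then the Hodge index theorem, \eqref{eq:bogomolov} and
\eqref{eq:Lambda} give
\[
  u(G)^2\geq\omega^2\,\frac{c(G)^2}{\rk(G)^2}
  \geq2\kappa\,\omega^2>(q\,\omega^2)^2.
\]
In that case $u(G)$ and $u(G)-q\,\omega^2=\mu(G)-B\cdot\omega$ are non-zero
and have the same sign. By \eqref{eq:partial-sums}, this applies to the last
factor of $E$ and to the first factor of $F$. Since slopes decrease, $u$ is
positive on every factor of $E$ and negative on every factor of $F$.

Put $x_G:=c(G)$ for the factors of $E$ and $x_G:=-c(G)$ for those of $F$. Then
$W=\sum_Gx_G$ and $\omega\cdot x_G=\rk(G)\abs{u(G)}>0$. It follows that
$\omega\cdot W>0$ and that
\[
  \lambda(G):=\frac{\omega\cdot W}{\abs{u(G)}}\geq1.
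\]
Lemma~\ref{lem:hodge} and \eqref{eq:bogomolov} now yield
\begin{equation}\label{eq:weighted}
  \tfrac12W^2
  \geq\sum_G\lambda(G)\,\frac{c(G)^2}{2\rk(G)}
  \geq\sum_G\lambda(G)\,d(G).
\end{equation}

Let $G_1,\dots,G_N$ be either the factors of $E$ from last to first, or the
factors of $F$ from first to last; an empty list contributes nothing. In both
cases $\abs{u(G_k)}$ increases with $k$, so $\lambda_k:=\lambda(G_k)$
decreases. Each partial sum $\delta_k:=d(G_1)+\dots+d(G_k)$ is one of the
positive numbers $d(E/E_i)$ or $d(F_j)$. Therefore
\[
  \sum_{k=1}^N\lambda_k\,d(G_k)
  =\lambda_N\delta_N+\sum_{k<N}(\lambda_k-\lambda_{k+1})\,\delta_k
  \geq\delta_N.
\]
Here $\delta_N$ is $d(E)$, respectively $d(F)$. So the right-hand side of
\eqref{eq:weighted} is at least $d(E)+d(F)$.
\end{proof}

\section{The unshifted and shifted chambers}\label{sec:chambers}

We now apply the estimate to the sheaves of Lemma~\ref{lem:structure}. The
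angle $\theta\in(0,\pi)$ defining $\Lambda$ is still arbitrary.

\begin{proposition}[Comparison with a divisorial subobject]
\label{prop:comparison}
Let $A\subset T$ be a non-zero proper subobject. Assume that
$\Lambda(A')\leq\Lambda(A)$ for $A'=0$, for $A'=T$, and for every subobject
$A'\subset T$ with $\rk(A')<\rk(A)$. Then there is a non-zero admissible
divisor $C$ such that $C^2<0$ and
\[
  \Lambda(D_C)\geq\Lambda(A),
\]
with equality only if $A=D_C$.
\end{proposition}

\begin{proof}
Take $E$, $F$, $I$ and $C$ from Lemma~\ref{lem:structure}. We first check
\eqref{eq:partial-sums}. For $i<m$, the preimage $A'$ of $E_i$ in the sheaf
$A$ lies in $\cT$, and so does $A/A'=E/E_i$. Thus $A'$ is a subobject of $A$
in $\cA$, of smaller rank, and
\[
  \Lambda(E/E_i)=\Lambda(A)-\Lambda(A')\geq0.
\]
For $j>0$, both $F_j$ and $F/F_j$ lie in $\cF$, so
$F_j[1]\subset F[1]\subset T/A$ in $\cA$. The preimage $A''\subset T$ of
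$F_j[1]$ has rank $\rk(A)-\rk(F_j)<\rk(A)$, and
\[
  \Lambda(F_j)=\Lambda(A)-\Lambda(A'')\geq0.
\]
The ranks of $E$ and $F$ differ by one, so Proposition~\ref{prop:estimate}
applies.

Put $M:=I^{\vee\vee}$, and let $P:=E$ in the unshifted chamber and $P:=F$ in
the shifted chamber. The pair $(A,D_C)$ is $(P,M)$ in the first case and
$(P/L,M/L)$ in the second. Moreover,
\[
  c(M)=\pm W,
  \qquad
  c(L)=\pm(W+C),
\]
with the upper signs in the first case and the lower signs in the second. In
both cases $d(M)=\frac12W^2\geq d(P)$ by Proposition~\ref{prop:estimate}.
Hence
\[
  \Lambda(D_C)-\Lambda(A)
  =\Lambda(M)-\Lambda(P)
  =\bigl(d(M)-d(P)\bigr)+\kappa\bigl(\rk(P)-1\bigr)
  \geq0.
\]

If equality holds, then $\rk(P)=1$ and $d(M)=d(P)$. The other one of $E$ and
$F$ is then torsion-free of rank zero, so $P=I$. The length of $M/I$ is
$d(M)-d(I)=0$. Thus $P=M$, that is, $A=D_C$.

Since $D_0\in\{0,T\}$, we have
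$\Lambda(D_C)\geq\Lambda(A)\geq\Lambda(D_0)$. If $C$ were zero, equality would
hold and $A$ would be $0$ or $T$. So $C\neq0$ and $\omega\cdot C>0$. We also
obtain
\[
  W^2-(W+C)^2
  =2\bigl(\Lambda(M)-\Lambda(L)\bigr)
  =2\bigl(\Lambda(D_C)-\Lambda(D_0)\bigr)\geq0.
\]
Finally, apply Lemma~\ref{lem:hodge} to $W$ and $C$. As $W^2>0$, it gives
\[
  \frac{C^2}{\omega\cdot C}
  \leq\frac{(W+C)^2}{\omega\cdot(W+C)}-\frac{W^2}{\omega\cdot W}
  \leq\frac{W^2}{\omega\cdot(W+C)}-\frac{W^2}{\omega\cdot W}
  <0.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For non-zero admissible $C$, the subobject $D_C\subset T$ is non-zero and
proper. So the stated inequalities rule out stability and semistability,
respectively.

Conversely, let $A_0\subset T$ be a non-zero proper subobject with
$\arg Z(A_0)\geq\arg Z(T)$. By Lemma~\ref{lem:boundary} we may take
$\theta=\arg Z(T)$. Then $\Lambda(A_0)\geq0=\Lambda(T)$ by \eqref{eq:sign}.
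Among the non-zero proper subobjects $A\subset T$ with
$\Lambda(A)\geq\Lambda(A_0)$, which are all sheaves, choose one of least rank.
It satisfies the hypothesis of Proposition~\ref{prop:comparison}. We obtain a
non-zero admissible divisor $C$ with
\[
  C^2<0,
  \qquad
  \Lambda(D_C)\geq\Lambda(A_0)\geq0.
\]
By \eqref{eq:sign}, this proves (a). If $T$ is not semistable, we can start
with $\Lambda(A_0)>0$. Then $\Lambda(D_C)>0$, which proves (b).
\end{proof}

\section{Consequences for Harder--Narasimhan filtrations}
\label{sec:consequences}

By the equality case of Proposition~\ref{prop:comparison}, a non-zero proper
subobject that maximizes $\Lambda$ among all subobjects of $T$ equals $D_C$
for a non-zero admissible $C$ with $C^2<0$. To prove the corollary, it remains
to choose $\theta$.

\begin{proof}[Proof of Corollary~\ref{cor:hn}]
Suppose that $T$ is semistable and that $A$ has the same phase. Take
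$\theta=\arg Z(T)$, which Lemma~\ref{lem:boundary} allows. Then
$\Lambda(A)=0$, while $\Lambda\leq0$ on all subobjects of $T$. So $A$
maximizes $\Lambda$.

Suppose instead that $A$ is a step of the Harder--Narasimhan filtration of
$T$. Take $\theta$ strictly between the phases of the two factors adjacent to
$A$. Non-zero quotients of $A$ then have phase greater than $\theta$, and
non-zero subobjects of $T/A$ have phase less than $\theta$. For every
$A'\subset T$, it follows from \eqref{eq:sign} that
\[
  \Lambda(A)-\Lambda(A')
  =\Lambda\bigl(A/(A\cap A')\bigr)-\Lambda\bigl(A'/(A\cap A')\bigr)\geq0.
\]
Again $A$ maximizes $\Lambda$.

Finally, let $T$ be not stable. If $T$ is semistable, the maximal phase of a
subobject is attained by a non-zero proper subobject of the same phase as $T$.
Otherwise it is attained by the first Harder--Narasimhan step. We have shown
that both are of the form $D_C$.
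\end{proof}

\end{document}
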